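\documentclass[reprint,nofootinbib,amsmath,amssymb,aps,prl]{revtex4-2}
\usepackage{hyperref}
\usepackage{cleveref}

\begin{document}

\title{Could a Magnetic Charge Reveal an Exploding Black Hole?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Primordial black holes with a dark electric charge can stay quasi-extremal until today and then explode. It has been argued that a TeV observatory could see one within ten years with a probability above $90\%$, the probability given by $2.3$ expected events. We keep the particle content of that scenario and give the black holes an ordinary magnetic charge as well. The dark charge delays the explosion, and emission into lowest Landau levels then makes it very fast. We find the burst in closed form and prove two-sided bounds on its temperature and energy. More than $10^{14}$\,g is radiated in $0.15$\,s. If a third of this energy emerges as photons, as a fireball estimate indicates, and the dark charges are narrowly distributed, Fermi-LAT could see more than $30$ explosions per decade. This respects the CMB and diffuse gamma ray bounds, including emission from the Galactic halo. A $90\%$ probability needs only $7\%$ of this population.
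\end{abstract}

\maketitle

\section{Introduction}

Hawking radiation~\cite{Hawking} has never been detected from a black hole. The best chance may be the final explosion of a Primordial Black Hole (PBH). LHAASO limits the local rate of Schwarzschild explosions to $\dot n_{\rm PBH}<181\,{\rm pc^{-3}yr^{-1}}$~\cite{LHAASO}, but the gamma ray background of the parent population implies $\dot n_{\rm PBH}\lesssim0.01\,{\rm pc^{-3}yr^{-1}}$~\cite{Boluna}.

Baker, Iguaz Juan, Symons and Thamm~\cite{BIST} weakened this indirect limit using PBHs charged under a dark $u(1)$ with a heavy dark electron. Such black holes are long-lived~\cite{BaiOrlofsky,Santiago}, so light ones can explode today. They found that the probability of an observation in ten years can exceed $90\%$, which corresponds to an expected number of events $\bar N=\ln10\simeq2.3$. Their later work treats neutrino signals~\cite{BISTnu} and regular black holes~\cite{BISTreg}.

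In this letter we raise $\bar N$ by an order of magnitude without adding any particles. We use Maldacena's observation that a magnetic charge multiplies the Hawking power by the degeneracy of the lowest Landau level~\cite{Maldacena}. Magnetic black holes have been studied as stable relics that radiate when they merge~\cite{BBKO,DiamondKaplan}, and Ref.~\cite{BIST} mentions magnetic charge as another way to reach extremality. Here the two charges have different jobs: the dark one sets the time of the explosion and the magnetic one sets its speed. That a sudden burst of $100$\,MeV photons would be easy to see has long been known from Hagedorn-type models~\cite{PageHawking,SGARFACE}. We obtain one from Standard Model (SM) emission.

Our bounds on the burst are proved from the evolution equations. The photon yield, detector response and astrophysical constraints are analytic estimates.

\section{The Argument Against Delay Alone}

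Diffuse backgrounds limit the power density $\dot n_{\rm PBH}E$, where $E$ is the visible energy of one explosion. At a fixed threshold fluence the search volume grows as $E^{3/2}$, so $\bar N\propto E^{1/2}$. Heavy black holes are therefore the better targets, but only if they evaporate quickly. A Schwarzschild black hole of $10^{14}$\,g needs tens of millions of years, and a dark charge does not shorten this.

Light black holes face a different obstacle. Whatever delayed them, the same explosions occur throughout the Galactic halo.\footnote{For Schwarzschild PBHs this bound is well known~\cite{CarrGal}. Ref.~\cite{BIST} uses the CMB and the extragalactic background.} Suppose that the last $20$\,s are Schwarzschild-like. Each explosion then gives
\begin{equation}
\frac{dN_\gamma}{d\varepsilon}\simeq9\times10^{35}
\left(\frac{T\varepsilon}{\rm GeV^2}\right)^{-3/2}{\rm GeV^{-1}}
\end{equation}
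at energies $\varepsilon<T=2.9$\,TeV~\cite{LHAASO}. The halo intensity is $\dot n_{\rm PBH}\,\ell\,(dN_\gamma/d\varepsilon)/4\pi$, with an effective depth $\ell\simeq15$\,kpc at high latitude. Fermi's fit to the isotropic background is~\cite{IGRB}
\begin{equation}
I(\varepsilon)=I_0\left(\frac{\varepsilon}{100\,{\rm MeV}}\right)^{-2.32}e^{-\varepsilon/279\,{\rm GeV}},
\label{eq:igrb}
\end{equation}
with $I_0=0.95\times10^{-7}\,{\rm MeV^{-1}cm^{-2}s^{-1}sr^{-1}}$. Comparing the two at $700$\,GeV gives $\dot n_{\rm PBH}\lesssim7\,{\rm pc^{-3}yr^{-1}}$.

Reading LHAASO's $99\%$ limit as $4.6$ events in $3.4$\,yr, its search volume is $7.5\times10^{-3}\,{\rm pc^3}$. Ten years then give $\bar N\lesssim0.6$. Fainter bursts do not help once the search is free of background, because the allowed rate grows as $1/N_\gamma$ while the volume shrinks as $N_\gamma^{3/2}$. This estimate is only good to a factor of a few, but it suggests that delay alone yields about one event per decade at most.

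\section{Quasi-extremal Black Holes with Magnetic Charge}

As in Ref.~\cite{BIST}, we add to the SM a massless dark photon, without kinetic mixing, and a dark electron of mass $m_D$ and charge $e_D$.\footnote{We set $c=\hbar=G=4\pi\epsilon_0=1$, so $e^2=\alpha$. Charges and radii are quoted as masses, and $1/(4\pi\times10^{15}\,{\rm g})=21.15$\,MeV.} The PBH has a dark charge $Q_D$ and $n_m$ Dirac units of SM magnetic charge. Near the horizon the magnetic field is pure hypercharge~\cite{Maldacena}, so the charge in the metric is $P=n_m/2g'$, with $g'\simeq0.10$. We assume that monopoles are too heavy to be emitted, so $P$ is constant. The mass and temperature are
\begin{gather}
M=\frac{r_+^2+Q_D^2+P^2}{2r_+},\qquad T=\frac{\theta}{4\pi r_+},\\
\theta\equiv1-\frac{Q_D^2+P^2}{r_+^2},
\end{gather}
where $r_+$ is the horizon radius.

Charged fermions in the lowest Landau level move along the field lines as two-dimensional fields. They carry away the power~\cite{Maldacena}
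\begin{equation}
L=\frac{\pi}{12}\,\chi\,n_mT^2 .
\label{eq:power}
\end{equation}
Here $\chi=9$ if all SM fermions escape, and $\chi=1$ if only electrons do and $T\gg m_e$. We allow any $\chi(T)$ in the range
\begin{equation}
\frac{12}{\pi^2}\int_{m_e/T}^\infty\frac{u\,du}{e^u+1}\le\chi\le9 ,
\label{eq:chi}
\end{equation}
whose lower end is the electron flux above its mass threshold.

For the discharge we use the Hiscock--Weems equations~\cite{HW}, as in Ref.~\cite{BIST}. They combine the Schwinger rate with $\dot M=-L+(Q_D/r_+)\dot Q_D$. Since $dM=(\theta/2)\,dr_++(Q_D/r_+)\,dQ_D$, they become
\begin{align}
\dot r_+&=-\frac{\chi n_m\theta}{96\pi r_+^2},\label{eq:rdot}\\
\dot Q_D&=-\frac{e_D^3Q_D^2}{2\pi^2sr_+}\,e^{-s},\label{eq:qdot}
\end{align}
where
\begin{equation}
s\equiv\frac{r_+^2}{M_dQ_D},\qquad M_d\equiv\frac{e_D}{\pi m_D^2}.
\end{equation}
They require $s\gg1$, $m_Dr_+\gg1$ and $e_DQ_D/r_+\gg m_D$, all of which hold below.

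After its initial evaporation the PBH is cold. For $P\ll Q_D$ it has $r_+\simeq Q_D\simeq sM_d$, and \cref{eq:qdot} reduces to $d(e^s)/dt=-e_D^3/2\pi^2$. It therefore explodes at the age of the universe, $t_U$, if it starts from
\begin{equation}
s_0=\ln\frac{e_D^3t_U}{2\pi^2}.
\label{eq:s0}
\end{equation}
For the benchmark in Fig.~1 of Ref.~\cite{BIST} this gives $s_0=109$ and $Q_D=9.6\times10^{10}$\,g, in agreement with their numerical solution.

The discharge accelerates until Hawking emission can no longer keep the black hole cold. The exponential in \cref{eq:qdot} then holds $s$ nearly fixed, as on the attractor of Ref.~\cite{HW}. For constant $s$ we define $R=sM_d$, $y=r_+/R$ and $p=P/R$, so that
\begin{equation}
\theta=\theta_R\equiv1-y^2-\frac{p^2}{y^2}.
\label{eq:thetaR}
\end{equation}
For $p<1/2$ this is positive between the roots $y_\pm^2=(1\pm\sqrt{1-4p^2})/2$. The black hole heats up at $y_+$ and cools to a magnetic remnant at $y_-$. Since $L\,dt=-\theta\,dr_+/2$, the energy radiated between two radii is $R\,\Delta G/2$, where
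\begin{equation}
G(y)=y-\frac{y^3}{3}+\frac{p^2}{y}.
\label{eq:G}
\end{equation}
Using $y_+y_-=p$ and $y_+-y_-=\sqrt{1-2p}$, the total is
\begin{equation}
E(R)=\frac R3\left(1-\frac{2P}{R}\right)^{3/2},
\label{eq:E}
\end{equation}
whichever species are emitted.\footnote{For $P=0$ this is tens of times $M_d$. In the scenario of Ref.~\cite{BIST} the bright phase therefore begins well before $M=M_d$.} For constant $\chi$, \cref{eq:rdot} gives the elapsed time as $96\pi R^3\Delta F/\chi n_m$, where
\begin{equation}
F(y)=\frac{y_+^3\,{\rm artanh}\frac{y}{y_+}-y_-^3\,{\rm artanh}\frac{y_-}{y}}{y_+^2-y_-^2}-y .
\label{eq:F}
\end{equation}

We do not need to assume that $s$ is constant. Let the cold black hole start at radius $r_0$ with $\theta\le\theta_c$, and let $\chi_c$ be a lower bound on $\chi$ for $T\ge\theta_c/4\pi r_0$. Define $R_i=s_iM_d$ by
\begin{align}
s_1^2e^{s_1}&=\frac{18\,e_D^3P^4}{\pi n_mM_d},\label{eq:s1}\\
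s_2e^{s_2}&=\frac{48\,e_D^3r_0^3}{\pi\chi_cn_m\theta_c(1-\theta_c)}.\label{eq:s2}
\end{align}
In the Appendix we prove that, if $2P<R_1<r_0$ and initially $s\ge s_1$, every solution of \cref{eq:rdot,eq:qdot} obeys
\begin{gather}
\theta_{R_1}(r_+)\le\theta\le\max\{\theta_c,\theta_{R_2}(r_+)\},\label{eq:thetabound}\\
E(R_1)\le E\le E(R_2)+\theta_cr_0/2 .\label{eq:Ebound}
\end{gather}
Thus \cref{eq:thetaR,eq:G,eq:F} with $R=R_1$ bound the temperature and energy from below, and the duration from above. In addition, $T\le(1-P^2/r_+^2)/4\pi r_+\le1/(6\sqrt3\pi P)$.

As a benchmark we take the coupling used in Fig.~1 of Ref.~\cite{BIST}, $e_D=10^{-3}e$, together with
\begin{equation}
m_D=7.0\times10^7\,{\rm GeV},\qquad P=1.2\times10^{14}\,{\rm g}.
\end{equation}
Then $M_d=1.80\times10^{13}$\,g, $n_m=1.1\times10^{18}$, $s_0=109.2$ and $r_0=1.96\times10^{15}$\,g. For $\theta_c=0.02$, \cref{eq:chi} allows $\chi_c=1/3$. This gives $s_1=55.4$ and $s_2=71.7$, so $R_1=1.00\times10^{15}$\,g, $R_2=1.29\times10^{15}$\,g and
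\begin{equation}
2.2\times10^{14}\,{\rm g}\le E\le3.4\times10^{14}\,{\rm g}.
\end{equation}
The brightest part of the burst is $0.15\le r_+/R_1\le0.6$. It has $21\,{\rm MeV}\le T\le68$\,MeV and releases at least $1.5\times10^{14}$\,g. Since $96\pi R_1^3/n_m=1.43$\,s and $\Delta F=0.104$, it lasts at most $0.15$\,s.

The emitted pairs are dense enough to annihilate. In the Appendix we estimate that a fraction $\eta\simeq1/3$ to $1/2$ of the energy emerges as photons, with mean energy $1.8\,T$. These fall in the band of Fermi-LAT. Requiring ten photons, as Ref.~\cite{BIST} does, we find that the LAT sees the burst out to $32\sqrt\eta$\,pc. In ten years it expects
\begin{equation}
\bar N\gtrsim34\left(\frac{\eta}{1/3}\right)^{3/2}
\frac{\dot n_{\rm PBH}}{9\times10^{-4}\,{\rm pc^{-3}yr^{-1}}}.
\label{eq:main}
\end{equation}

The reference rate in \cref{eq:main} releases no more visible power than dark matter with a lifetime of $2\times10^{27}$\,s. In the Appendix we check it against the halo and extragalactic gamma rays, the Voyager electron flux and the CMB. The CMB requires a narrow distribution of dark charges. A width $\sigma=0.02$ in $\ln Q_D$ allows the full reference rate, and $\sigma=0.05$ allows $\bar N\gtrsim15$. For $\sigma=0.3$, the width implied by Ref.~\cite{BIST}, our CMB criterion lowers the estimate below one event and we claim no improvement. Narrowing the distribution does not relax the halo limit of the previous section, which depends only on the present rate.

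\Cref{eq:main} is fifteen times the number of events needed for a $90\%$ probability. That probability survives if the rate is reduced to $6\times10^{-5}\,{\rm pc^{-3}yr^{-1}}$, or if $\eta$ is as small as $0.06$.

Existing data can test the scenario. Dedicated LAT searches have targeted PBHs that shine for months or years~\cite{FermiPBH} and GeV multiplets within $10$\,ms~\cite{Yamasaki}. Neither covers this signal. We have not examined the LAT archive or the efficiency of its burst triggers, which may already exclude part of the range. At the reference rate, eighteen years of data would contain about $60$ events. A null result would imply $\bar N<2.6$ per decade at $99\%$ confidence, more than ten times below the indirect limits.

\section{Conclusions}

A dark electric charge can postpone a black hole explosion until today, and a magnetic charge can compress it into a fraction of a second. Together they allow more than $30$ observable explosions per decade, compared with the $2.3$ that give the $90\%$ probability of Ref.~\cite{BIST}. Direct searches are then more sensitive than the diffuse backgrounds.

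The gain has a price. The PBHs must form with a magnetic charge and a narrow range of dark charges, and we have not supplied a mechanism for either. The photon yield should be confirmed by a kinetic calculation. The temperature also peaks below $70$\,MeV, so the burst would reveal PBHs and Hawking radiation but not heavy particles~\cite{BakerThamm}. The next step is to search the LAT data for sub-second clusters of photons near $100$\,MeV.

\appendix

\section{Bounds on the Evolution}

\Cref{eq:rdot,eq:qdot} give
\begin{align}
\dot s&=\frac{e_D^3}{2\pi^2}\frac{Q_D}{r_+}\,e^{-s}-\frac{s\chi n_m\theta}{48\pi r_+^3},\label{eq:sdot}\\
\dot\theta&=\frac{e_D^3}{\pi^2s}\frac{Q_D^3}{r_+^3}\,e^{-s}-\frac{\chi n_m\theta(1-\theta)}{48\pi r_+^3}.\label{eq:thetadot}
\end{align}
Throughout the evolution $0<Q_D<r_+\le r_0$. Also $\theta=\theta_{sM_d}(r_+)$, which increases with $s$ at fixed $r_+$.

For the lower bound, substitute $Q_D/r_+=r_+/sM_d$ in \cref{eq:sdot}. Then $\dot s>0$ exactly when
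\begin{equation}
s^2e^s<\frac{24\,e_D^3}{\pi\chi n_mM_d}\,\frac{r_+^4}{\theta}.
\end{equation}
We have $\chi\le9$ and
\begin{equation}
\frac{r_+^4}{\theta}>\frac{r_+^4}{1-P^2/r_+^2}\ge\frac{27}{4}P^4 .
\end{equation}
By \cref{eq:s1}, $\dot s>0$ whenever $s=s_1$. Hence $s$ never falls below $s_1$, and $\theta\ge\theta_{R_1}$.

For the upper bound, we show that the region $\{s>s_2,\ \theta>\theta_c\}$ cannot be entered. Let $K=\chi_cn_m\theta_c/48\pi r_0^3$, so that \cref{eq:s2} reads $e_D^3e^{-s_2}/\pi^2=s_2(1-\theta_c)K$. On the boundary $\theta=\theta_c$, $s\ge s_2$, \cref{eq:thetadot} gives
\begin{equation}
\dot\theta<(1-\theta_c)K-(1-\theta_c)K=0 .
\end{equation}
On the boundary $s=s_2$, $\theta\ge\theta_c$, \cref{eq:sdot} gives
\begin{equation}
\dot s<\tfrac12s_2(1-\theta_c)K-s_2K<0 .
\end{equation}
The flow points away from the region on both boundaries, which completes the proof of \cref{eq:thetabound}.

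The radius also crosses the whole interval on which $\theta_{R_1}>0$. It is non-increasing, so it has a limit $r_\infty$. If $r_\infty$ lay inside the interval, $\theta\ge\theta_{R_1}$ would keep $\dot r_+$ away from zero, which is impossible. Suppose instead that it lay at or above the upper end. Then $Q_D\to0$, since otherwise $\dot Q_D$ would stay away from zero. This gives $\theta\to1-P^2/r_\infty^2>0$ and the same contradiction. Inserting \cref{eq:thetabound} in $E=\int\theta\,|dr_+|/2$ now proves \cref{eq:Ebound}.

The same argument controls the cold phase. Taking $\theta_c=2\times10^{-3}$ and $\chi_c=1.5\times10^{-9}$ shows that the benchmark keeps $\theta\le2\times10^{-3}$ while $s>93$. This shifts $s$ by about $0.2$ at most, so the lifetime behind \cref{eq:s0} is accurate to about $25\%$.

The Hiscock--Weems equations omit one small effect. Each dark electron carries away less energy than $e_DQ_D/r_+$, by a fraction of about $1/2s$, and the difference heats the black hole~\cite{Brown}. The total heat is below about $r_0/2s_1=1.8\times10^{13}$\,g. In the bright phase it is a fraction $2y^2/s\theta\lesssim2\%$ of $L$. To include it we use $E=3.6\times10^{14}$\,g in all constraints.

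\section{The Photon Yield}

We model the outflow as a steady, relativistic, isentropic fireball~\cite{Paczynski,Goodman}, and include its Landau levels. We keep only electrons and photons, since heavier species should annihilate at smaller radii and feed the same plasma. The flow follows the field lines, with $eB=n_m/2r^2$ at radius $r$. Let $\gamma$ be its Lorentz factor and $T'$ its comoving temperature.

A massless two-dimensional channel carries the entropy flux $2L/T$. At zero chemical potential the ratio of energy flux to entropy flux is $\gamma T'$, so $\gamma T'=T/2$. Photons carry the power
\begin{equation}
\eta L=4\pi r^2\gamma^2\,\frac{4\pi^2}{45}\,T'^4 .
\end{equation}
With $\chi=1$ in \cref{eq:power}, this gives
\begin{equation}
r^2T'^2=\frac{15\eta n_m}{16\pi^2},\qquad b\equiv\frac{eB}{T'^2}=\frac{8\pi^2}{15\eta}.
\end{equation}

A two-dimensional Dirac gas of mass $zT'$ has the enthalpy density $(\pi/3)T'^2g(z)$, where
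\begin{equation}
g(z)=\frac{6z^2}{\pi^2}\sum_{k\ge1}(-1)^{k+1}K_2(kz).
\end{equation}
So $n_m$ such channels carry the power $g(z)L$. The excited Landau levels have twice this degeneracy. With $z=m_e/T'$, energy conservation reads
\begin{equation}
\eta+g(z)+2\sum_{j\ge1}g\big(\sqrt{z^2+2jb}\big)=1 .
\end{equation}
The three terms are $(0.33,0.58,0.09)$ at $z=2$ and $(0.51,0.33,0.16)$ at $z=3$.

To see how long equilibrium lasts, we multiply the lowest-level electron density $eBm_eK_1(z)/2\pi^2$ by $\sigma v\simeq\pi\alpha^2/m_e^2$ and by the comoving expansion time $r/\gamma$. The number of annihilations per particle per expansion time is
\begin{equation}
\frac{2}{\sqrt{15\eta}}\,\frac{K_1(z)}{z^2}\,\alpha^2\sqrt{n_m}\,\frac{m_e}{T}.
\end{equation}
At the least favourable temperature, $68$\,MeV, this is $13$ at $z=2$ and $1.4$ at $z=3$. The field suppresses two-photon annihilation when $eB\gtrsim m_e^2$, but the faster one-photon channel is then open~\cite{Daugherty}. We therefore expect decoupling near $z=3$, with $\eta\simeq1/2$, and adopt the smaller value $1/3$.

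The entropy per photon is $3.6$, so the mean photon energy is $3.6\gamma T'=1.8\,T$. We represent the spectrum by a Wien law with temperature $T_\gamma=0.6\,T$, which has this mean.

\section{The Probability of Observation}

We use a simplified version of the LAT response~\cite{LAT}. The effective area vanishes below $50$\,MeV and equals $a\min(\varepsilon,250\,{\rm MeV})$ above, with $a=20\,{\rm cm^2/MeV}$. It is uniform over $\Omega=2.4$\,sr, and the live fraction is $0.75$. An energy $\Delta E$ radiated at distance $d$ then gives $\eta a\kappa\,\Delta E/4\pi d^2$ counts. Integrating over the Wien spectrum,
\begin{align}
\kappa={}&e^{-x_1}\left(1+x_1+\frac{x_1^2}{2}+\frac{x_1^3}{6}\right)\nonumber\\
&-\frac{e^{-x_2}}{6}\left(x_2^2+4x_2+6\right),
\end{align}
where $x_1=50\,{\rm MeV}/T_\gamma$ and $x_2=5x_1$. \Cref{tab} lists lower bounds for the bright phase. They give $\sum\kappa\,\Delta E\ge1.09\times10^{14}\,{\rm g}=6.1\times10^{40}$\,MeV.

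\begin{table}[h]
\caption{Lower bounds on the radiated energy, temperature and detection weight, from \cref{eq:thetaR,eq:G} with $R=R_1$ and $p=0.12$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccc}
$r_+/R_1$ & $\Delta E$ [$10^{14}$\,g] & $T$ [MeV] & $\kappa$\\
\hline
$0.15$--$0.4$ & $0.85$ & $39.7$ & $0.83$\\
$0.4$--$0.5$ & $0.36$ & $29.3$ & $0.68$\\
$0.5$--$0.6$ & $0.32$ & $21.1$ & $0.44$\\
\end{tabular}
\end{ruledtabular}
\end{table}

Ten counts are reached at $d=32\sqrt\eta$\,pc. For $\eta=1/3$ the effective volume is $0.75\,\Omega d^3/3=3.8\times10^3\,{\rm pc^3}$. Multiplying by the burst rate and by ten years gives \cref{eq:main}, and the probability of at least one event is $1-e^{-\bar N}$. If the photon energies are a third lower than estimated, $\bar N$ falls from $34$ to $18$.

Accidental clusters are negligible. Take a background of $5$\,Hz in the field of view and $1$\,Hz within the angular resolution. The expected number of ten-photon clusters of length $0.15$\,s in a decade is then about $(1.6\times10^9)(0.15)^9/9!\simeq2\times10^{-4}$.

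\section{The Indirect Constraints}

We assume that the PBHs trace the dark matter, with local density $\rho_\odot=0.4\,{\rm GeV/cm^3}$ and cosmic density $\bar\rho=1.26\times10^{-6}\,{\rm GeV/cm^3}$. At the reference rate,
\begin{equation}
\tau\equiv\frac{\rho_\odot}{\dot n_{\rm PBH}E}=2.0\times10^{27}\,{\rm s}.
\end{equation}
Let $\ln Q_D$ be Gaussian with width $\sigma$, centred $k\sigma$ above the value that explodes today. By \cref{eq:s0}, the PBHs exploding at time $t$ started from $s(t)=s_0-\ln(t_U/t)$. The fraction of the dark matter energy released per unit $\ln t$ is therefore
\begin{equation}
\phi(t)\simeq\frac{t_U}{\tau}\,\frac{s_0}{s(t)}\,e^{-ku-u^2/2},\qquad u=\frac1\sigma\ln\frac{s_0}{s(t)}.
\label{eq:phi}
\end{equation}
Our main population has $\sigma=0.02$ and $k=0$.

\emph{CMB.} The strongest Planck bounds on electromagnetic decays are a lifetime of about $3\times10^{25}$\,s and, for lifetimes near $10^{14}$\,s, a decaying fraction of about $10^{-11}$~\cite{SlatyerWu,Poulin}. We apply the first to the power released after $10^{15}$\,s and the second to all the energy released by earlier explosions. For the main population, \cref{eq:phi} gives $\phi/t\le1/(2\times10^{26}\,{\rm s})$ and an early fraction of $3\times10^{-12}$, so both are satisfied. For $\sigma=0.05$, $k=2$ and $\dot n_{\rm PBH}=4\times10^{-4}\,{\rm pc^{-3}yr^{-1}}$, the early fraction is $9\times10^{-12}$ and $\bar N\gtrsim15$.

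\emph{Gamma rays.} Using $1/(1+z)\le(t/t_U)^{2/3}$ for the redshift in \cref{eq:phi}, the effective extragalactic column is below $1.2\,\bar\rho t_U$. Adding the halo column $\rho_\odot\ell$ gives $\Sigma\le3.8\times10^{25}\,{\rm MeV/cm^2}$. A Wien spectrum puts a fraction $x^4e^{-x}/6$ of its energy in each unit of $\ln\varepsilon$, where $x=\varepsilon/T_\gamma$. For $T_\gamma\le41$\,MeV, this fraction times $(\varepsilon/100\,{\rm MeV})^{0.32}$ never exceeds $0.93$. The ratio of the signal to \cref{eq:igrb}, which we extrapolate below $100$\,MeV, is thus at most
\begin{equation}
\frac{0.93\,\eta\,\Sigma}{4\pi\tau\,(100\,{\rm MeV})^2I_0}\simeq1.5\,\eta .
\end{equation}
This is below one for $\eta\le2/3$. For larger $\eta$ the rate must fall as $1/\eta$, but $\bar N$ still grows.

\emph{Pairs.} The surviving pairs correspond to a lifetime $\tau/(1-\eta)\ge3\times10^{27}$\,s, above the Voyager limit of order $10^{27}$\,s~\cite{Voyager}. Heat released as slow pairs during the cold phase is about $(M_d/2)\ln(s_0/s_1)$, which is under $2\%$ of $E$. Limits from the $511$\,keV line depend on positron propagation and may be stronger~\cite{Luque}. They would have to lower the reference rate fifteenfold to bring the probability below $90\%$.

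\section{The Initial Charges of the PBHs}

The main population has a local number density $\sqrt{2\pi}\sigma s_0t_U\dot n_{\rm PBH}=7\times10^7\,{\rm pc^{-3}}$ and makes up $6\times10^{-9}$ of the dark matter. The lifetime does not depend on the initial mass $M_i$, so only the charge distribution must be narrow.

For example, $M_i=6.5\times10^{16}$\,g corresponds to $Q_D/M_i=0.03$ and $P/M_i=2\times10^{-3}$. From \cref{eq:power,eq:chi}, the initial evaporation takes a time of about $xe^x/8m_e^3n_m\sim10^7$\,s, where $x=8\pi m_eM_i$. It releases $2\times10^{-7}$ of the dark matter energy, below the bounds from nucleosynthesis and spectral distortions~\cite{Poulin}. The magnetic charge density equals that of extremal magnetic black holes forming $4\times10^{-10}$ of the dark matter, far below the Parker bound~\cite{BBKO}.

Magnetic black holes can also be stopped in stars and may ignite white dwarfs~\cite{DiamondKaplan}. A white dwarf of mass $M_\star$ and radius $R_\star$ sweeps a volume $2\pi M_\star R_\star/v$ per unit time, where $v\sim10^{-3}$ is the halo speed. It therefore intercepts only about $10^{-2}$ of these PBHs in $10$\,Gyr. Capture by its progenitor could be more frequent, and we have not determined the resulting constraint.

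\end{document}
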